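\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Fermat boundaries on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Fernex and Hacon that the
multiplier ideal of a pair on a normal variety is computed by a single
boundary. The boundary is cut out by a sum of $N$-th powers, and one
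logarithmic differentiation takes the place of Bertini's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The classical definition of multiplier ideals on a normal variety $X$
requires a \emph{boundary}: an effective $\Q$-divisor $\D$ with $K_X+\D$
$\Q$-Cartier. Given $\D$ and an effective formal combination $Z$ of proper
closed subschemes, one obtains an ideal sheaf $\J((X,\D);Z)$. In \cite{dFH},
de Fernex and Hacon did away with the boundary. From the sheaves
$\cO_X(-mK_X)$ they built ideals $\J_m(X,Z)$, and they defined $\J(X,Z)$ as
the largest of these. Their main result \cite[Theorem~1.1]{dFH} connects the
two theories.

\begin{thm}[de Fernex--Hacon]\label{thm:main}
Every effective pair $(X,Z)$ has a boundary $\D$ for which
$$
\J(X,Z)=\J((X,\D);Z).
$$
\end{thm}

The purpose of this note is to give a more elementary proof. For a
sufficiently divisible $m$, and suitable sections $s_0,\dots,s_r$ of a twist
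of $\cO_X(-mK_X)$, we show that one can take
$$
\D=\tfrac1{mN}\,\big(s_0^N+\dots+s_r^N=0\big)
$$
for any large $N$. The reason is the inequality
$$
0\le v(s_0^N+\dots+s_r^N)-N\min_i v(s_i)\le a_v(\eta),
$$
valid for all divisorial valuations $v$, in which $a_v(\eta)$ is the log
discrepancy of a differential form that does not depend on $N$. After division
by $mN$, the error is too small to affect the strict inequalities that define
a multiplier ideal.

The proofs known to us follow \cite[Theorem~5.4]{dFH}; see
\cite[Section~4]{Gra} for an account, and \cite{McD} for a version over
excellent local rings. They take a general section, apply Bertini's theorem
for free linear systems on all the strata of a log resolution to make its
moving part smooth and transverse, and then compare round-ups, as in
\cite[Proposition~9.2.28]{Laz}. Here no smoothness or transversality is
needed, and the boundary is not adapted to any resolution. We also dispense
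with the calculus of pullbacks of Weil divisors, with compatible boundaries,
and with the two direct image lemmas \cite[Lemmas~4.5 and~4.6]{dFH}. The
argument, including the fact that $\J(X,Z)$ is well defined, rests on a single
observation: a wedge of logarithmic differentials has at most simple poles.
The only theorem we quote is Hironaka's, which is already needed to define the
two ideals in the statement.

Several ingredients are borrowed. The observation on simple poles is
classical. So is the valuative description of multiplier ideals, which in this
generality is found in \cite{BdFF,BdFFU}; the latter also has a version with
an $\epsilon$ to spare. The description of $\J_m(X,Z)$ as a multiplier module
appears in \cite{McD}. Bounding the order of a sum by logarithmic
differentiation is the method behind the $abc$ theorem for function fields
\cite{Mas,BM}, and our choice of the $s_i$ is Noether normalization, as in the
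theory of reductions \cite{NR}. Perturbations bounded by $1/N$ times a log
discrepancy occur in \cite[Section~3.1]{Lee}, where in characteristic zero
they come from Bertini's theorem. For monomial ideals, Howald \cite{How}
replaces generality by an explicit nondegeneracy condition. We are not aware
of an earlier use of sums of powers to prove Theorem~\ref{thm:main}.

Our hypotheses are those of \cite[Section~4]{dFH}. The ground field $k$ is
algebraically closed of characteristic zero, $X$ is a normal quasi-projective
variety of dimension $n$, and $Z=\sum b_j\cdot Z_j$ has real coefficients
$b_j\ge0$. Subschemes are identified with their ideal sheaves.

\section{Valuations of forms}

By a \emph{valuation} we mean $v=\val_E$, where $E$ is a prime divisor on a
normal variety proper and birational over $X$. We say that $v$ lies
\emph{over} an open set $U\subseteq X$ if its center meets $U$. If $\I$ is a
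non-zero coherent fractional ideal sheaf, then $v(\I)$ is the least value of
$v$ on the stalk of $\I$ at the generic point of the center. If $D$ is a
Cartier divisor, then $v(D)$ is the value of $v$ on a local equation of $D$.
Both notations extend linearly to real combinations.

A \emph{form} is a rational differential form of degree $n$ on $X$.

\begin{defi}
The \emph{log discrepancy} of a form $\theta$ along $v=\val_E$ is
$$
a_v(\theta):=1+\ord_E(\theta),
$$
with $a_v(0)=\infty$. Thus $a_v(h\theta)=v(h)+a_v(\theta)$ for $h\in k(X)$.
\end{defi}

\begin{lem}\label{lem:poles}
For every valuation $v$ and all $g_1,\dots,g_n\in k(X)^*$ we have
$$
a_v\Big(\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_n}{g_n}\Big)\ge0.
$$
\end{lem}

\begin{proof}
Write $g_i=t^{e_i}u_i$, where $t$ is a uniformizer and the $u_i$ are units at
the generic point of $E$. Then $dg_i/g_i=e_i\,dt/t+du_i/u_i$. As
$dt\wedge dt=0$, the wedge has at most a simple pole along $E$.
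\end{proof}

The following estimate is the main point of the note.

\begin{lem}\label{lem:fermat}
Let $s_0,\dots,s_r\in k(X)^*$, and suppose that $s_1/s_0,\dots,s_r/s_0$ are
algebraically independent over $k$. Then there is a form $\eta\ne0$ such that
$$
0\le v(s_0^N+\dots+s_r^N)-N\min_i v(s_i)\le a_v(\eta)
$$
for every valuation $v$ and every $N\ge1$.
\end{lem}

\begin{proof}
The left inequality is clear. Complete the ratios $x_i=s_i/s_0$
($1\le i\le r$) to a transcendence basis $x_1,\dots,x_n$ of $k(X)$, and let
$$
\eta:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
$$
This form is non-zero because the characteristic is zero. Put
$F=\sum s_i^N$ and $P=F/s_0^N=1+x_1^N+\dots+x_r^N\ne0$. Then
$$
\frac{dP}{P}=N\sum_{i=1}^r\frac{s_i^N}{F}\,\frac{dx_i}{x_i}.
$$
For $1\le i\le r$, replacing the $i$-th factor of $\eta$ by $dP/P$ therefore
gives the form $N(s_i^N/F)\,\eta$, and Lemma~\ref{lem:poles} yields
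$$
v(s_i^N/F)\ge-a_v(\eta).
$$
The same holds for $i=0$, since $s_0^N/F=1-\sum_{i\ge1}s_i^N/F$ and
$v(1)=0\ge-a_v(\eta)$, again by Lemma~\ref{lem:poles}. Hence
$v(F)-Nv(s_i)\le a_v(\eta)$ for all $i$.
\end{proof}

\begin{eg}
On $\mathbb A^2$, let $s_0=1$ and $s_1=x^2-y^3-1$. These span a free pencil,
yet the curve $s_0^N+s_1^N=0$ has a cusp at the origin for every odd $N$. So
the lemma makes no claim of smoothness. It only bounds the singularities
independently of $N$.
\end{eg}

\section{Multiplier ideal sheaves}

We fix a form $\omega\ne0$, and set $K_Y=\dv_Y(\omega)$ on every normal
birational model $Y$ of $X$, including $X$ itself.

Let $I=\sum c_j\cdot\I_j$ be a formal real combination of non-zero fractional
ideal sheaves on $X$. Hironaka's theorem \cite{Hir} provides a proper
birational morphism $f\colon Y\to X$, with $Y$ smooth, such that
$\I_j\cdot\cO_Y=\cO_Y(-D_j)$ for divisors $D_j$ whose supports, together with
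the exceptional locus, form a simple normal crossing (snc) divisor. We write
$f^{-1}(I)=\sum c_jD_j$. To accommodate the various conventions in use, we
still call $f$ a \emph{resolution} of $I$ if the snc condition is imposed only
on the fractional part of $f^{-1}(I)$.

\begin{defi}
Given a resolution $f$ of $I$, we define the coherent fractional ideal sheaf
$$
\J[I]:=f_*\cO_Y\big(\lceil K_Y-f^{-1}(I)\rceil\big).
$$
For $m\ge1$, and for a boundary $\D$ with $l(K_X+\D)$ Cartier ($l\ge1$), we set
\begin{align*}
\J_m(X,Z)&:=\J\big[Z+\tfrac1m\cdot\cO_X(-mK_X)\big],\\
\J((X,\D);Z)&:=\J\big[Z+\tfrac1l\cdot\cO_X(-l(K_X+\D))\big].
\end{align*}
\end{defi}

These are the sheaves considered in \cite{dFH}: in the notation used there,
the divisors being rounded up are $K_{m,Y/X}-f^{-1}(Z)$ and
$K_Y-f^*(K_X+\D)-f^{-1}(Z)$. The next lemma is standard, and we include a
proof.

\begin{lem}\label{lem:val}
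Let $I$ be as above.
\begin{enumerate}
\item[(a)]
A function $h\in k(X)^*$ is a section of $\J[I]$ on an open set $U$ if and
only if $a_v(h\omega)>v(I)$ for all $v$ over $U$. In particular, $\J[I]$ does
not depend on $f$.
\item[(b)]
For every form $\eta\ne0$ there is an $\epsilon>0$ such that
$$
a_v(h\omega)>v(I)+\epsilon\,a_v(\eta)
$$
for all $U$, all sections $h$ of $\J[I]$ on $U$, and all $v$ over $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $v$, choose local coordinates $y_1,\dots,y_n$ at a closed point of its
center on $Y$, and let $A(v):=a_v(dy_1\wedge\dots\wedge dy_n)\ge1$. For every
form $\theta\ne0$ we have
$$
a_v(\theta)=A(v)+v(\dv_Y\theta),
$$
so $A(v)$ is independent of the choices. Lemma~\ref{lem:poles} says that
$\sum v(y_i)\le A(v)$. If $G$ is an $\R$-divisor on $Y$ with snc support and
coefficients at most $c$, where $c\ge0$, then coordinates adapted to $G$ give
\begin{equation}\label{eq:snc}
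v(G)\le c\,A(v).
\end{equation}

Let $D=f^{-1}(I)$, so that $v(D)=v(I)$ for all $v$. By definition, $h$ is a
section of $\J[I]$ on $U$ if and only if $\dv_Y(h\omega)\ge\lfloor D\rfloor$
on $f^{-1}(U)$. This is the inequality in (a) for the prime divisors of
$f^{-1}(U)$, whence the ``if'' part. Conversely, fix $0<\delta\le1$ such that
the coefficients of $D-\lfloor D\rfloor$ are at most $1-\delta$. If $h$ is a
section on $U$ and $v$ lies over $U$, then \eqref{eq:snc} gives
\begin{equation}\label{eq:margin}
a_v(h\omega)-v(I)\ge A(v)-v(D-\lfloor D\rfloor)\ge\delta A(v)>0.
\end{equation}
This proves (a).

For (b), we are now free to pass to a higher resolution. The divisor of $\eta$
then differs from the pullback of $\dv_Y\eta$ by an exceptional divisor, so by
Hironaka's theorem we may assume that $\dv_Y\eta$ has snc support. If $c\ge0$
bounds its coefficients, then $a_v(\eta)\le(1+c)A(v)$ by \eqref{eq:snc}. In
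view of \eqref{eq:margin}, any positive $\epsilon<\delta/(1+c)$ will do.
\end{proof}

For $\J_m(X,Z)$ and a prime divisor on $X$ itself, the inequality in (a) reads
$v(h)+1>v(Z)$, which forces $v(h)\ge0$. Thus $\J_m(X,Z)\subseteq\cO_X$, by
normality. Since $\cO_X(-mK_X)^q\subseteq\cO_X(-mqK_X)$, part (a) also gives
$\J_m(X,Z)\subseteq\J_{mq}(X,Z)$. The ideals $\J_m(X,Z)$ therefore form a
directed family, which has a largest member because $X$ is Noetherian. This
member is the \emph{multiplier ideal sheaf} $\J(X,Z)$.

\section{Fermat boundaries}

Fix $m\ge1$. As $X$ is quasi-projective, there is a Cartier divisor $L$ such
that $\cO_X(L-mK_X)$ is generated by finitely many global sections
$s_0,\dots,s_r\in k(X)$. They satisfy
\begin{equation}\label{eq:min}
v(L)+\min_i v(s_i)=v\big(\cO_X(-mK_X)\big)\quad\text{for all }v.
\end{equation}
Among all lists of global sections of $\cO_X(L-mK_X)$ satisfying
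\eqref{eq:min}, we choose a shortest one.

Then no non-zero homogeneous polynomial $Q$ over $k$ vanishes at
$(s_0,\dots,s_r)$. Indeed, suppose that $Q$ does. An invertible linear change
of the $s_i$ preserves $\min_i v(s_i)$, and after such a change we may assume
that $Q(0,\dots,0,1)\ne0$. No valuation can have $v(s_r)<v(s_i)$ for all
$i<r$, since the pure power of $s_r$ would be the only term of least valuation
in a vanishing sum. So $s_r$ could be dropped from the list, a contradiction.

In particular, Lemma~\ref{lem:fermat} applies to $s_0,\dots,s_r$, and
$F_N:=s_0^N+\dots+s_r^N$ is a non-zero section of $\cO_X(N(L-mK_X))$.

\begin{defi}
The $N$-th \emph{Fermat boundary} of level $m$ is
$$
\D_N:=\tfrac1{mN}\big(\dv(F_N)+N(L-mK_X)\big).
$$
\end{defi}

It is a boundary, because it is effective and $mN(K_X+\D_N)=\dv(F_N)+NL$ is
Cartier. Theorem~\ref{thm:main} is the case of the following statement in
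which $m$ is chosen so that $\J(X,Z)=\J_m(X,Z)$.

\begin{thm}\label{thm:fermat}
For every effective $Z$, we have $\J_m(X,Z)=\J((X,\D_N);Z)$ for all
sufficiently large $N$.
\end{thm}

\begin{proof}
Let $I=Z+\frac1m\cdot\cO_X(-mK_X)$, and let $\eta$ be the form given by
Lemma~\ref{lem:fermat}. Dividing the inequalities of that lemma by $mN$ and
using \eqref{eq:min}, we obtain
\begin{equation}\label{eq:squeeze}
v(I)\;\le\;v(Z)+v(K_X+\D_N)\;\le\;v(I)+\frac{a_v(\eta)}{mN}
\quad\text{for all }v.
\end{equation}
By Lemma~\ref{lem:val}(a), $h$ is a section of $\J((X,\D_N);Z)$ on $U$ exactly
when $a_v(h\omega)$ exceeds the middle term for all $v$ over $U$. Hence
$\J((X,\D_N);Z)\subseteq\J[I]=\J_m(X,Z)$.

Now take $\epsilon$ as in Lemma~\ref{lem:val}(b), and let $mN\ge1/\epsilon$.
If $h$ is a section of $\J[I]$ on $U$, then, since $a_v(\eta)\ge0$, the number
$a_v(h\omega)$ exceeds the right-hand term of \eqref{eq:squeeze} for all $v$
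over $U$. This gives the opposite inclusion.
\end{proof}

We recover \cite[Corollary~5.5]{dFH} as well.

\begin{cor}
As $\D$ ranges over all boundaries on $X$, the ideals $\J((X,\D);Z)$ have
$\J(X,Z)$ as their largest member.
\end{cor}

\begin{proof}
If $m(K_X+\D)$ is Cartier, then $\cO_X(-m(K_X+\D))\subseteq\cO_X(-mK_X)$, so
$\J((X,\D);Z)\subseteq\J_m(X,Z)\subseteq\J(X,Z)$ by Lemma~\ref{lem:val}(a).
Equality is attained by Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
For a given $m$, the sequence $\D_N$ does not depend on $Z$. Applying
\eqref{eq:squeeze} to the prime divisors of $X$, we see that the coefficients
of $\D_N$ tend to zero uniformly. In particular, $\lfloor\D_N\rfloor=0$ for
large $N$.
\end{rmk}

\begin{rmk}
By Lemma~\ref{lem:val}(a), a pair $(X,Z)$ is log terminal in the sense of
\cite{dFH} exactly when $\J(X,Z)=\cO_X$, and likewise for log pairs. So the
log terminal case of \cite[Theorem~1.2]{dFH} follows from
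Theorem~\ref{thm:main}. The log canonical case of that theorem is a separate
statement, which we do not reprove. It leaves no room for an error term, and
Fermat boundaries need not be $m$-compatible in the sense of
\cite[Definition~5.1]{dFH}.
\end{rmk}

\end{document}
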